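\documentclass{amsart}
\usepackage{amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Undecidability of the image problem]{The image problem for noncommutative polynomials is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem attributed to Kaplansky asks for a description of the sets of $n\times n$ matrices that occur as images of noncommutative polynomials. We show that over an algebraically closed field of characteristic zero there is no effective description. For infinitely many fixed $n$, deciding whether an irreducible conjugation-invariant subvariety of $M_n$, given by equations over $\Q$, is such an image is equivalent to the halting problem. The proof combines an undecidable Diophantine problem over unirational fields with a restriction on the eigenvalues of a polynomial near the origin. This restriction comes from Amitsur's argument for noncrossed products.
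\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} Primary: 16R30; Secondary: 03D35, 11U05, 16K20, 16S50.}
\maketitle

\section{Introduction}

Fix a field $F$ and an integer $n\ge2$. The image $\im(f)$ of a noncommutative polynomial $f$ is the set of its values on tuples from $M_n(F)$. This paper is about the following problem, usually attributed to Kaplansky (see \cite{KMR,KMRY}):

\smallskip
\centerline{\em Given a set $S\subseteq M_n(F)$, determine whether $S=\im(f)$ for some $f$.}
\smallskip

\noindent
Over a finite field Chuang \cite{Ch} found a complete and very simple answer. The images of polynomials without constant term are exactly the conjugation-invariant sets containing $0$.

From now on $F$ is algebraically closed of characteristic $0$, and $M_n=M_n(F)$. Here the known answers cover special classes of sets or of polynomials. Kanel-Belov, Malev and Rowen \cite{KMR} described the images of semi-homogeneous polynomials on $M_2$. \v Spenko \cite{Sp} treated the two extremes for arbitrary $n$. She proved that an image made of finitely many similarity classes up to scalars comes from a polynomial with a central power. She also realized as an image the union of $\{0\}$ with any principal open set that is invariant under conjugation and nonzero scalars. Most later work concerns multilinear polynomials, whose images should be vector spaces by the L'vov--Kaplansky conjecture. We refer to the survey \cite{KMRY}, and to \cite{Vi} for a proof of the conjecture when $n$ is large compared with the degree.

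It is natural to look for a criterion that applies to all sets, as Chuang's does. Our main result is that no effective criterion exists, even for a fixed $n$ and for irreducible closed sets.

\begin{theorem}[Theorem \ref{main}]\label{mainint}
There is an integer $b_0$ such that the following holds whenever $n=216b$, with $b\ge b_0$ prime to $6$. No algorithm can decide, given equations over $\Q$ for an irreducible conjugation-invariant closed set $S\subseteq M_n$, whether $S$ is the image of a noncommutative polynomial. This decision problem is equivalent to the halting problem.
\end{theorem}

Thus a simple variety may be an image only of extremely complicated polynomials.

\begin{corollary}[Corollary \ref{bound}]
For these $n$, no computable function of the equations of $S$ bounds the degree and the number of variables needed to realize $S$, when $S$ is an image.
\end{corollary}

A polynomial with image $S$ has to reach every point of $S$, whereas a Diophantine problem asks for a single solution. A first step in connecting the two is that it is enough to reach a dense subset.

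\begin{proposition}[Proposition \ref{closure}]
The Zariski closure of the image of a noncommutative polynomial is the image of a noncommutative polynomial.
\end{proposition}

For related commutative results on surjections from affine spaces, see \cite{Ar,Ku}.

We then store the unknowns and the left-hand sides of a system of equations in the spectrum of a matrix. This gives a variety $S$, and one solution of the system can be spread out to a polynomial with dense image in $S$. Conversely, a polynomial with image $S$ vanishes at the origin, and the lowest order terms of its eigenvalues solve the system.

The difficulty is that we do not control the field in which this last solution lies, nor the values taken by the parameters of the system. For this reason the theorem of Kim and Roush \cite{KR} on Hilbert's tenth problem over $\mathbb C(t_1,t_2)$, and its extension by Eisentr\"ager \cite{Ei}, cannot be applied. In Section \ref{dio} we construct an undecidable family of projective schemes for which the answer is the same over a whole class of unirational fields, and for all suitably nondegenerate parameters. Two ideas in that section are borrowed. The representation of integers by points of a twisted elliptic curve is due to Denef \cite{De}. The use of Tsen's theorem in one direction and a valuation in the other is due to Kim and Roush.

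In Section \ref{eig} we show that the eigenvalues always supply nondegenerate parameters. We adapt the comparison of two kinds of Laurent series division algebras by which Amitsur \cite{Am} found noncrossed products. It is used twice, which explains the factor $216=2^3\cdot3^3$.

The theorem does not settle the L'vov--Kaplansky conjecture, and it leaves open the image problem for homogeneous polynomials and for small $n$. The constant $b_0$ is very large, and we do not estimate it.

\section{preliminaries}\label{pre}

Put $G=PGL_n$. A {\em covariant} is a $G$-equivariant polynomial map $V\to M_n$, where $V=M_n^m\times F^r$, with $G$ acting by conjugation on $M_n$ and trivially on $F$. The equivariant rational maps $M_n^2\dashrightarrow M_n$ form the generic division algebra $UD(n)$, which has degree $n$ over its center $F(M_n^2)^G$ (see \cite{Pr,Row}).

\begin{lemma}\label{cov}
The image of a covariant is the image of a noncommutative polynomial.
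\end{lemma}

\begin{proof}
Replace each scalar variable by the trace of a new matrix variable. By Procesi's theorem \cite{Pr}, the covariant $\Phi$ is then a polynomial in the variables $x_1,\dots,x_m$ and in traces of nonempty words. There are a multilinear central polynomial $c(y)$ of $M_n$ and a polynomial $c'(y,x)$ such that $\tr(x)c(y)=c'(y,x)$ on $M_n$ (see \cite[Corollary 1.4.13]{Row} or \cite[Proposition 2.1]{Sp}). A term of $\Phi$ of degree $k$ contains at most $k$ traces. Hence $\Phi(c(y)x_1,\dots,c(y)x_m)$ agrees on $M_n$ with an ordinary polynomial. It has the same image as $\Phi$, because $c$ takes the value $1$.
\end{proof}

An extension $K$ of $F$ is {\em unirational} if it embeds over $F$ in some $F(x_1,\dots,x_r)$. Such a field cannot contain the function field of a smooth projective variety with a nonzero regular differential form of positive degree. In particular, all $K$-points of a curve of positive genus over $F$ are {\em constant}, that is, defined over $F$. We also need Tsen's theorem: over an extension of $F$ of transcendence degree at most $1$, every form of degree $N$ in $N+1$ variables has a nontrivial zero.

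Valuations are trivial on $F$ and may have any rank. Residues are denoted by a bar.

\begin{lemma}\label{newton}
Let $r\ne0$ be a root of a nonzero polynomial $\sum e_iT^i$ in a field with a valuation $v$.
\begin{enumerate}[\rm(i)]
\item There are $i<j$ with $e_ie_j\neq0$ and $v(e_i/e_j)=(j-i)v(r)$.
\item If $r$ is a unit with residue outside $F$, then so is one of the quotients $e_i/e_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two terms of $\sum e_ir^i$ have the least value, which gives (i). For (ii), divide by a coefficient of least value and reduce. If all the reduced coefficients were in $F$, then $\bar r$ would be in $F$.
\end{proof}

Finally, give $\Q^s$ a total group ordering. The field $F((\Q^s))$ of Hahn series is algebraically closed. If $\Lambda\subset\Q^s$ is a lattice, then $F((\Lambda))$ is Henselian with residue field $F$. Its finite extensions in $F((\Q^s))$ are therefore the fields $F((\Lambda'))$, where $\Lambda'$ contains $\Lambda$ with finite index.

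\section{closures of images}

\begin{proposition}\label{closure}
The Zariski closure of the image of a covariant is the image of a noncommutative polynomial.
\end{proposition}

\begin{proof}
Let $\Phi:V\to M_n$ be a covariant of degree at most $D$, and let $X$ be the closure of its image. Suppose that $\im(\Phi)\ne X$. Let $Y$ be an irreducible component of the closure of $X\setminus\im(\Phi)$. It is $G$-stable because $G$ is connected. We will construct a covariant $\Phi'$ such that $\im(\Phi)\subseteq\im(\Phi')\subseteq X$ and $\im(\Phi')\cap Y$ is dense in $Y$. Since images are constructible, the closure of $X\setminus\im(\Phi')$ is then strictly smaller than that of $X\setminus\im(\Phi)$. Noetherian induction and Lemma \ref{cov} finish the proof.

We first describe the points of $Y$ as limits. Let $\Omega$ be an algebraic closure of $F(Y)$. Every point of $X(\Omega)$ is the limit of $\Phi$ along a curve, and thus equals $\Phi(a(t))|_{t=0}$ for some $a(t)\in V(\Omega((t)))$. We apply this to the generic point of $Y$ and truncate $a(t)$ at a high order. For some $k$, the truncation is an $\Omega$-point of the $G$-module $\cL=\bigoplus_{|i|\le k}Vt^i$. The elements $a\in\cL$ for which $\Phi(a)$ has no pole and has constant term in $Y$ form a closed $G$-stable set. One of its irreducible components, say $T$, dominates $Y$ under $a\mapsto\Phi(a)|_{t=0}$. This component is $G$-stable.

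Next we parametrize $T$ by an invariant hypersurface. Put $W=M_n^2$ and write
\[
F(W\times T)^G=F(W)^G(x_1,\dots,x_r)(u),
\]
where $x_1,\dots,x_r$ is a transcendence basis and $u\ne0$. Let $R=F[W]^G[x_1,\dots,x_r]$ and $R'=F[W][x_1,\dots,x_r]$. Let $p(U)$ be the minimal polynomial of $u$ over the fraction field of $R$, normalized by $p(0)=1$. The fields $F(W)$ and $F(W\times T)^G$ are linearly disjoint over $F(W)^G$. So the $x_i$ remain independent over $F(W)$, and $p$ remains minimal over the fraction field of $R'$.

Some $n^2$ words in the two generic matrices form a basis of $M_n(F(W))$, and the coordinates of an equivariant matrix in this basis are invariant. The projection $W\times T\to\cL$ can therefore be written as $B(u)$, where $B(U)$ is an equivariant polynomial map $V'=W\times F^{r+1}\to\cL$ divided by an element of $R$. Choose $0\neq g\in R$ such that inverting $g$ clears the denominators of $B$ and $p$, and makes the leading coefficient and the discriminant of $p$ units. For every $\psi$ in the ideal of $T$, the polynomial $\psi(B(U))$ is divisible by $p$ in $R'[1/g][U]$. Replacing $u$ by $u/g^j$ for a large $j$, we arrange that
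\[
p\in1+gR[U].
\]
Now $p$ is an invariant polynomial on $V'$, and both $g$ and $\partial p/\partial U$ are invertible in $R[U]$ modulo every power of $p$.

Let $s=kD+1$. Newton's iteration gives $U^*\in R[U]$ with $U^*\equiv U \pmod p$ and $p(U^*)\equiv0\pmod{p^s}$. In $B(U^*)$ replace $1/g$ by an inverse of $g$ modulo $p^s$. We obtain an equivariant polynomial map $B^*:V'\to\cL$ such that $p^s$ divides $\psi(B^*)$ for every $\psi$ in the ideal of $T$. Moreover, $B^*$ agrees with $B$ on the hypersurface $p=0$, and so maps it dominantly to $T$. For $v\in V'$ and $y\in V$ put
\[
\Phi'(v,y)=\Phi\big(B^*(v)+t^sy\big)\big|_{t=p(v)}.
\]
The term $t^sy$ affects only the coefficients of positive powers of $t$. The pole in $t$ has order less than $s$, and the coefficients of negative powers are divisible by $p^s$. Hence $\Phi'$ is a covariant. Its values where $p\ne0$ form the set $\im(\Phi)$, so all its values lie in $X$. Where $p=0$ its value is $\Phi(B^*(v))|_{t=0}$, and these values are dense in $Y$.
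\end{proof}

\section{a diophantine problem over unirational fields}\label{dio}

In this section $N\ge2$ is a fixed power of $2$, and $\cH\subseteq\N$ is a fixed recursively enumerable set. Let $K$ be an extension of $F$ with a valuation $v$ and residue field $\kappa$, and let $\sigma,\pi\in K^\times$. We call $(K,v,\sigma,\pi)$ {\em admissible} if
\begin{enumerate}[\rm({A}1)]
\item $K$ and $\kappa$ are unirational;
\item $v(\sigma)=0$ and $\bar\sigma\notin F$;
\item $v(\pi)>0$ and $v(\pi)\notin N\,v(K^\times)$.
\end{enumerate}
Then $\sigma$ and $\pi$ are algebraically independent over $F$, so $K$ is an extension of the rational function field $k=\Q(\sigma,\pi)$.

\begin{proposition}\label{dioph}
There are integers $d,J,d_1,\dots,d_J$, and an algorithm which assigns to each $e\in\N$ forms $g_{e,j}\in\Q[\sigma,\pi][c_0,\dots,c_d]$ of degrees $d_j$, $1\le j\le J$, whose zero scheme $E_e\subseteq\PP^d_k$ has the following properties.
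\begin{enumerate}[\rm(i)]
\item If $e\in\cH$, then $E_e$ has a point over $F(\sigma,\pi)$.
\item If $E_e(K)\ne\emptyset$ for some admissible $(K,v,\sigma,\pi)$, then $e\in\cH$.
\end{enumerate}
\end{proposition}

We begin with the construction. By Matiyasevich's theorem \cite{Ma}, there is a finite system $\Sigma$ of equations of the forms
\[
m_j=1,\qquad m_j+m_{j'}=m_{j''},\qquad m_jm_{j'}=m_{j''}
\]
in unknowns $m_0,m_1,\dots$, which has an integer solution with $m_0=e$ if and only if $e\in\cH$.

Let $C$ be the elliptic curve $y^2=h(x)=x(x-1)(x-3)$, with origin $O$. Its $j$-invariant $21952/9$ is not an algebraic integer, so $\operatorname{End}(C)=\Z$. The odd function $z=x/y$ is a local parameter at $O$. Put
\[
\varphi(\sigma)=\frac{2\sigma^2+4}{\sigma^2+1},\qquad
t_0=\varphi(\sigma),\qquad t_1=t_0+\pi,\qquad t_2=t_0+\sigma\pi .
\]
The map $\varphi$ has degree $2$ and is branched over $2$ and $4$. Let $L$ be the \'etale $k$-algebra generated by $y_0,y_1,y_2$ with $y_i^2=h(t_i)$. Let $C_i$ be the twist $h(t_i)y^2=h(x)$. For an extension $K$ of $k$, we regard $C_i(K)$ as a subgroup of $C(K\otimes_kL)$ by $(x,y)\mapsto(x,yy_i)$. It contains $P_i=(t_i,y_i)$. Put $A_i=P_i-P_0$ for $i=1,2$.

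Write $\Nm_u(\xi)$ for the norm of $\xi_0+\xi_1T+\dots+\xi_{N-1}T^{N-1}$ modulo $T^N-u$. For points $A,B$ of $C$ and $a=1,\dots,7$, consider the equations
\begin{equation}\label{link}
\Nm_{x(B)-a}(\xi)=z(A)\,\xi_N^N,\qquad\quad
\Nm_{z(2B)/z(A)-a}(\xi)=z(A)\,\xi_N^N,
\end{equation}
each in its own copy of $\PP^N$. We view $x(B)$, $z(A)$, $z(2B)$ as points of $\PP^1$ and clear denominators. The fourteen equations then define a closed subscheme $\cD\subseteq C\times C\times(\PP^N)^{14}$. We say that a pair $(A,B)$ of points over $K\otimes L$ is {\em linked} if it lifts to $\cD(K\otimes L)$.

To each unknown $m_j$ of $\Sigma$ we attach three unknown points $Q_{j,i}\in C_i(K)$, $i=0,1,2$, and we put $B_{j,i}=Q_{j,i}-Q_{j,0}$. We impose the following conditions.
\begin{enumerate}[\rm(a)]
\item The pairs $(A_1,B_{j,1})$ and $(A_2,B_{j,2})$ are linked, for every $j$.
\item $Q_{j,0}=P_0$ for each equation $m_j=1$, and $Q_{j,0}+Q_{j',0}=Q_{j'',0}$ for each equation $m_j+m_{j'}=m_{j''}$.
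\item The pair $(2A_1+2B_{j,2},\,B_{j',1}+B_{j'',2})$ is linked, for each equation $m_jm_{j'}=m_{j''}$.
\item $Q_{0,0}=eP_0$.
\end{enumerate}
The solutions of (a)--(c), together with the lifts to $\cD$, are the $K$-points of a closed subscheme of a product of curves $C_i$ and Weil restrictions $R_{L/k}\PP^N$. These factors are projective. So the subscheme is defined in $C_0\times\PP^d\subset\PP^2\times\PP^d$, with $Q_{0,0}$ as the first coordinate, by fixed bihomogeneous equations over $\Q[\sigma,\pi]$. Substituting polynomial homogeneous coordinates of $eP_0$ gives the forms $g_{e,j}$. Thus $E_e(K)\ne\emptyset$ if and only if (a)--(d) can be satisfied over $K$.

\begin{proof}[Proof of Proposition \ref{dioph}{\rm(i)}]
Take an integer solution of $\Sigma$ with $m_0=e$ and put $Q_{j,i}=m_jP_i$. Conditions (b) and (d) hold. Each pair in (a) or (c) consists of two multiples of a single point, namely $A_1$, $A_2$ or $A_1+m_jA_2$. In each field factor of $F(\sigma,\pi)\otimes L$, the pair is therefore defined over a subfield of transcendence degree at most $1$ over $F$. By Tsen's theorem it is linked.
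\end{proof}

For (ii), fix an admissible $(K,v,\sigma,\pi)$ and let $K^h$ be a Henselization of $K$. The $t_i$ have a common residue $\bar t\notin F$. The element $h(\bar t)$ is not a square in $\kappa$, since $C$ has no nonconstant $\kappa$-point. Hence $M=K^h(\sqrt{h(t_0)})$ is an unramified quadratic extension of $K^h$, with residue field $\kappa'=\kappa(\sqrt{h(\bar t)})$. By Hensel's lemma there is a homomorphism $K\otimes L\to M$ under which $y_0,y_1,y_2$ have the same residue. We use it to regard all our points as elements of $C(M)$. They are {\em odd}, in the sense that the nontrivial automorphism of $M/K^h$ negates them. An odd constant point has order at most $2$. The same applies to odd points of $C(\kappa')$.

Call $A\in C(M)$ {\em small} if it reduces to $O$ and $v(z(A))\ge v(\pi)$. In that case let $\partial A\in\kappa'$ be the residue of $z(A)/\pi$. Near $(O,O)$, the function $z(A+B)-z(A)-z(B)$ is divisible by $z(A)z(B)$. So the small points form a group, on which $\partial$ is additive.

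Let $\omega$ be the invariant differential of $C$ that equals $dz$ at $O$. Let $Y$ be a smooth projective curve over $F$ with morphisms $\psi_1,\psi_2:Y\to C$. Suppose that $p_0,p_i\in Y(M)$ have the same reduction $\bar p$, and that $\psi_1(p_0)=P_0$ and $\psi_1(p_i)=P_i$. The function
\[
(p,p')\longmapsto\frac{z(\psi_2(p')-\psi_2(p))}{x(\psi_1(p'))-x(\psi_1(p))}
\]
is regular at the generic point of the diagonal of $Y\times Y$, where it equals $\psi_2^*\omega/\psi_1^*dx$. The pair $(p_0,p_i)$ reduces to that generic point. Taking $Y=C$ and $\psi_1=\psi_2=\mathrm{id}$, we see that $A_1$ and $A_2$ are small and
\begin{equation}\label{dA}
\partial A_2=\bar\sigma\,\partial A_1\ne0 .
\end{equation}
In general, $\psi_2(p_i)-\psi_2(p_0)$ is small and
\begin{equation}\label{taylor}
\partial\big(\psi_2(p_i)-\psi_2(p_0)\big)=\frac{\psi_2^*\omega}{\psi_1^*\omega}(\bar p)\;\partial A_i .
\end{equation}

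\begin{lemma}\label{linked}
Let $(A,B)$ be a linked pair of odd points, with $A$ small and $\partial A\ne0$. Then $2B$ reduces to $O$. If $2B$ is small, then $\partial(2B)/\partial A\in F$.
\end{lemma}

\begin{proof}
Let $u\in K^h$ be integral with $\bar u\notin F$. We claim that one of $\bar u-1,\dots,\bar u-7$ is not a square in $\kappa'$. Otherwise each of them lies in $\kappa^{\times2}$ or in $h(\bar t)\kappa^{\times2}$. Four of them lie in the same class, and their product is a square in $\kappa$. This gives a nonconstant $\kappa$-point on a curve of genus one, contrary to (A1).

Choose $a$ such that $\bar u-a$ is not a square in $\kappa'$. Since $N$ is a power of $2$ and $F\subseteq\kappa'$, the polynomial $T^N-(\bar u-a)$ is irreducible over $\kappa'$. Hence $v(\Nm_{u-a}(\xi))=N\min_{j<N}v(\xi_j)$ for $\xi_j\in M$. As $v(z(A))=v(\pi)$, condition (A3) shows that $\Nm_{u-a}(\xi)=z(A)\xi_N^N$ has no solution in $\PP^N(M)$.

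If $\bar B$ were not constant, we could take $u=x(B)$ and contradict \eqref{link}. So $\bar B$ is constant and odd, whence $2\bar B=O$. For the second assertion take $u=z(2B)/z(A)$, which lies in $K^h$ because $z$ is odd.
\end{proof}

\begin{lemma}\label{integer}
Let $Q_i\in C_i(K)$, $i=0,1,2$, and put $B_i=Q_i-Q_0$. If $(A_1,B_1)$ and $(A_2,B_2)$ are linked, then there is $m\in\Z$ such that $2Q_i=2mP_i$ in $C(M)$ for $i=0,1,2$.
\end{lemma}

\begin{proof}
The coordinates of $Q_i$ are algebraic over $F(t_i)$. Otherwise $K$ would contain the function field of the surface $h(t)y^2=h(x)$. This surface is birational to the Kummer surface of $C\times C$, which has a nonzero regular $2$-form.

Thus $(P_i,2Q_i)$ is a generic point of an irreducible curve in $C\times C$ defined over $F$. By Lemma \ref{linked}, these three points have the same reduction. The reduction is nonconstant and lies on all three curves, so the curves coincide. Let $Y$ be their normalization, with projections $\psi_1,\psi_2$. The three points lift to points of $Y(M)$ with a common reduction $\bar p$, which is a generic point of $Y$. By \eqref{taylor}, the point $2B_1$ is small. The second part of Lemma \ref{linked} now shows that $\rho=\psi_2^*\omega/\psi_1^*\omega$ is constant.

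The endomorphism $\psi_{2*}\psi_1^*$ of $C$ multiplies $\omega$ by $\rho\deg\psi_1$. Hence $\rho\in\Q$. Write $\rho=2m/l$ with $m,l$ coprime and $l>0$. The morphism $l\psi_2-2m\psi_1$ has zero differential, so it is constant. Thus $2(lQ_i-mP_i)$ is constant and odd, and $lQ_i-mP_i$ is a torsion point. Torsion points are constant, so its order is at most $2$. It remains to prove that $l=1$.

Since $m$ and $l$ are coprime, some integer combination $R\in C_0(K)$ of $P_0$ and $Q_0$ satisfies $P_0=lR+T$ with $2T=O$. The \'etale map $X\mapsto lX+T$ of $C$ commutes with negation. It induces a map $\chi$ of the $x$-line which has degree $l^2$ and is branched at most over $0,1,3,\infty$. Now $(\sigma,x(R))$ is a nonconstant $K$-point of the curve $\varphi(X)=\chi(X')$ in $\PP^1\times\PP^1$. The two maps have disjoint branch loci, so this curve is smooth. It has bidegree $(2,l^2)$, and hence it is irreducible of genus $l^2-1$. By (A1), $l=1$.
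\end{proof}

\begin{proof}[Proof of Proposition \ref{dioph}{\rm(ii)}]
By (a) and Lemma \ref{integer}, there are integers $m_j$ with $2Q_{j,i}=2m_jP_i$. The point $P_0$ has infinite order. So (b) and (d) show that the linear equations of $\Sigma$ hold and that $m_0=e$. Let $(A,B)$ be a pair as in (c). Then $A=2A_1+2m_jA_2$ and $2B=2m_{j'}A_1+2m_{j''}A_2$ are small, and $\partial A\ne0$ by \eqref{dA} and (A2). Lemma \ref{linked} gives
\[
\frac{\partial(2B)}{\partial A}=\frac{m_{j'}+m_{j''}\bar\sigma}{1+m_j\bar\sigma}\in F.
\]
As $\bar\sigma\notin F$, this means that $m_{j''}=m_jm_{j'}$. So the $m_j$ solve $\Sigma$, and $e\in\cH$.
\end{proof}

\section{the varieties $S_e$}\label{var}

Let $U_a\subset F^a$ be the space of vectors with coordinate sum zero, with its action of the symmetric group $\mathfrak S_a$. A {\em ratio} is a rational function on $U_a$ of the form $(X_i-X_j)/(X_k-X_l)$, where $i\ne j$ and $k\ne l$. For $a\in\{8,27\}$, let $\cR_a$ be the finite set of all nonzero functions
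\[
r_0+\zeta r_1+\dots+\zeta^{a-1}r_{a-1},\qquad \zeta^a=1,\quad r_0,\dots,r_{a-1}\text{ ratios}.
\]
The coefficients of $\prod_{r\in\cR_a}(T-r)$ are symmetric rational functions defined over $\Q$. Let $\cF_a$ be the set of nonconstant quotients of two nonzero coefficients.

Fix a power $N\ge|\cR_8|$ of $2$. Take for $\cH$ the halting set, and let $d$, $J$, $d_j$, $g_{e,j}$ be given by Proposition \ref{dioph}. Put
\[
b_1=|\cF_8|\,|\cF_{27}|\,(d+1+J),\qquad b_0=\max(28,\,b_1+1).
\]
For the rest of the paper, $b\ge b_0$ is prime to $6$ and $n=8\cdot27\cdot b$. We identify $F^n$ with $F^8\otimes F^{27}\otimes F^b$, and put $\Gamma=\mathfrak S_8\times\mathfrak S_{27}\times\mathfrak S_b\subset\mathfrak S_n$.

Take variables $\alpha\in U_8$, $\beta\in U_{27}$, $\gamma\in U_b$, and let $\delta$ be the product of their three discriminants. For $c\in F^{d+1}$ put
\[
\ell(c)=c_0+\delta c_1+\dots+\delta^dc_d .
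\]
For each pair $(\sigma,\pi)\in\cF_{27}\times\cF_8$, take a further variable $c^{\sigma,\pi}\in F^{d+1}$ and define
\begin{equation}\label{z}
z_j^{\sigma,\pi}=\frac{g_{e,j}\big(\sigma(\beta),\pi(\alpha);c^{\sigma,\pi}\big)}{\delta^2\,\ell(c^{\sigma,\pi})^{d_j}},\qquad 1\le j\le J.
\end{equation}
List all the functions $c_i^{\sigma,\pi}$ and $z_j^{\sigma,\pi}$ as $q_1,\dots,q_{b_1}$, and put $q(T)=\sum_{i=1}^{b_1}q_iT^i$. Define $\lambda\in F^n$ by
\begin{equation}\label{lambda}
\lambda_{ijk}=\alpha_i+\beta_j+\gamma_k+\alpha_i\beta_j\Big(q(\gamma_k)-\frac1b\sum_{l=1}^bq(\gamma_l)\Big).
\end{equation}
This is a rational function of $\alpha,\beta,\gamma$ and the $c^{\sigma,\pi}$. Let $Z_e\subseteq F^n$ be the closure of its image. Let $S_e\subseteq M_n$ be the closure of the set of matrices similar to $\operatorname{diag}(\lambda)$ for some $\lambda\in Z_e$.

The variety $S_e$ is irreducible and conjugation-invariant, and consists of matrices of trace zero. It is the closure of the image of an explicit rational map over $\Q$. Equations for it can therefore be computed from $e$ by elimination.

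\begin{lemma}\label{stab}
The stabilizer of $Z_e$ in $\mathfrak S_n$ is $\Gamma$. Each of the four summands in \eqref{lambda} is a linear function of $\lambda$, and the $q_i$ are $\Gamma$-invariant rational functions on $Z_e$.
\end{lemma}

\begin{proof}
The four summands lie in the subspaces
\[
U_8\otimes\mathbf1\otimes\mathbf1,\quad \mathbf1\otimes U_{27}\otimes\mathbf1,\quad \mathbf1\otimes\mathbf1\otimes U_b,\quad U_8\otimes U_{27}\otimes U_b,
\]
where $\mathbf1=(1,\dots,1)$. Their sum $U$ is direct, so the summands are linear in $\lambda$. Since $q(0)=0$ and $\deg q<b$, we recover $q$ by interpolation. The parametrization is $\Gamma$-equivariant, with trivial action on the $c^{\sigma,\pi}$. Hence $\Gamma$ stabilizes $Z_e$ and fixes the $q_i$.

The four subspaces are pairwise nonisomorphic irreducible $\Gamma$-modules, and $Z_e$ has a nonzero projection to each. So $Z_e$ spans $U$. A permutation stabilizing $Z_e$ therefore commutes with the orthogonal projection onto $U$. Write $(a_1,a_2,a_3)=(8,27,b)$. The entry of this projection at a pair of index triples is $1/n$ times
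\[
\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_1\epsilon_2\epsilon_3,
\]
where $\epsilon_i=a_i-1$ if the triples agree in place $i$, and $\epsilon_i=-1$ otherwise. If they agree in exactly two places $i,j$, this number is $-(a_i-2)(a_j-2)$. These three values are distinct and less than $-4$, while all other values are at least $-4$. So, for each $i$, the permutation preserves the relation of differing only in place $i$. Such a permutation lies in $\Gamma$.
\end{proof}

\begin{proposition}\label{yes}
If $e\in\cH$, then $S_e$ is the image of a noncommutative polynomial.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the ring of $\Gamma$-invariant polynomials in $\alpha,\beta,\gamma$. We first remove the denominators from \eqref{z}. Fix a pair $(\sigma,\pi)$ and drop it from the notation. The functions $\sigma(\beta)$ and $\pi(\alpha)$ are algebraically independent. By Proposition \ref{dioph}(i), the forms $g_{e,j}$ have a common zero $c^0\ne0$ whose coordinates lie in $\mathcal O$ and do not involve $\gamma$. Then $\ell(c^0)\ne0$, because $\delta$ is transcendental over $F(\alpha,\beta)$.

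Let $\mathbf e_0,\dots,\mathbf e_d$ be the standard basis of $F^{d+1}$. With new scalar variables $y_0,\dots,y_d$ and with $0\neq\theta\in\mathcal O$, substitute
\[
c=y_0(c^0+\theta c'),\qquad c'=\sum_{i=1}^dy_i(\mathbf e_i-\delta^i\mathbf e_0).
\]
The vector $c'$ runs through the kernel of $\ell$. So for general $\alpha,\beta,\gamma$, the vector $c$ runs through a dense subset of $F^{d+1}$. Moreover,
\[
z_j=\frac{g_{e,j}(c^0+\theta c')}{\delta^2\ell(c^0)^{d_j}} .
\]
Every term in the expansion of the numerator contains $\theta$. If $\theta$ is sufficiently divisible, then all $z_j$ lie in $\mathcal O[y_0,\dots,y_d]$. Do this for each pair, with separate variables. We obtain a dominant parametrization \eqref{lambda} of $Z_e$ in which every $q_i$ is a polynomial over $\mathcal O$ in the scalar variables.

By the primary decomposition of division algebras, $UD(n)=D_1\otimes D_2\otimes D_3$, with central subalgebras of degrees $8$, $27$ and $b$. Choose a basis of the trace zero part of each $D_i$. After clearing central denominators, we may assume that it consists of covariants. Let $w_i$ be the linear combination of this basis with new scalar variables as coefficients. At a general point of $M_n^2$, and after a conjugation, we have
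\[
w_1=u_1\otimes1\otimes1,\qquad w_2=1\otimes u_2\otimes1,\qquad w_3=1\otimes1\otimes u_3,
\]
where $u_1,u_2,u_3$ run through all trace zero matrices of sizes $8,27,b$. Let $\alpha,\beta,\gamma$ be their eigenvalues. The elements of $\mathcal O$ are polynomials in the traces of powers of the $w_i$. Hence
\[
w_1+w_2+w_3+w_1w_2\Big(q(w_3)-\frac1n\tr q(w_3)\Big)
\]
is a covariant. Its general value is similar to $\operatorname{diag}(\lambda)$ for a general $\lambda\in Z_e$. The closure of its image is therefore $S_e$, and Proposition \ref{closure} applies.
\end{proof}

\section{eigenvalues near the origin}\label{eig}

In this section we prove the converse of Proposition \ref{yes}. Suppose that $\im(f)=S_e$, where $f$ has $m$ variables. Put $V=M_n^m$ and regard $f$ as a matrix over $F(V)$. Its eigenvalues, suitably ordered, form a generic point $\lambda$ of $Z_e$. In particular they are distinct. Let $\Omega=F(V)(\lambda)$. We evaluate $\alpha,\beta,\gamma$, the $q_i$, and the elements of $\cR_a$ and $\cF_a$ at $\lambda$, and keep the same names for the resulting elements of $\Omega$.

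A field automorphism fixing $F(V)^G$ permutes the eigenvalues, and takes $\lambda$ to another generic point of $Z_e$. By Lemma \ref{stab}, the permutation lies in $\Gamma$. Consequently $\delta$, the $q_i$, and the elements of $\cF_8$ and $\cF_{27}$ belong to $F(V)^G$.

A decomposition $V=V_1\oplus\dots\oplus V_s$ and a total group ordering of $\Z^s$ define a {\em graded valuation} of $F(V)$. The value of a polynomial is the least multidegree that occurs in it. The residue field is the function field of $\prod\PP(V_i)$, which is rational. For $s=1$ we get the order of vanishing at the origin, denoted by $\nu$. When we refine a decomposition, we order the new multidegrees by comparing the old ones first. The old valuation is then a coarsening of the new one.

Let $B$ be an abelian group of order $a$. The translations and the multiplications by characters on $F[B]$ generate a subgroup $B\times\widehat B$ of $PGL_a$, which we call a {\em Pauli subgroup}. Choose one in each factor of $PGL_8\times PGL_{27}\times PGL_b\subset G$, and let $H$ be their product. The eigenspaces of $H$ in $M_n$ are one-dimensional, and are spanned by the invertible matrices that represent the elements of $H$.

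The next lemma is the main point of the section.

\begin{lemma}\label{amitsur}
Let $a\in\{8,27\}$. Let $\mu$ be a graded valuation whose summands are stable under $PGL_a$, and under a Pauli subgroup of each of the other two factors. Then there are a Pauli subgroup $H_a\subset PGL_a$ and an element $r\in\cR_a$ with the following property. If $\mu'$ is the refinement of $\mu$ by the eigenspaces of $H_a$, then for suitable compatible extensions of $\mu$ and $\mu'$ to $\Omega$:
\begin{enumerate}[\rm(i)]
\item $\mu(r)=0$;
\item $\mu'(r)$ is the multidegree of a Laurent monomial on which $H_a$ acts by a nontrivial character.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=p^3$. Let $X=\alpha$ if $a=8$, and $X=\beta$ if $a=27$.

We first attach an abelian group to an extension of $\mu$ to $\Omega$. Let $\Delta$ be the set of $\tau\in\mathfrak S_a$ such that, for $i\neq j$,
\[
\frac{X_{\tau i}-X_{\tau j}}{X_i-X_j}
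\]
is a $\mu$-unit whose residue depends only on $\mu(X_i-X_j)$. This set is a subgroup, and the residues define a homomorphism from it to an abelian group. Suppose that $\tau$ is in the kernel and $\tau i\ne i$. The quotients $(X_{\tau^{k+1}i}-X_{\tau^ki})/(X_{\tau i}-X_i)$ all have residue $1$, and their sum over the cycle of $i$ is $0$. This is impossible in characteristic $0$. So $\Delta$ is abelian. Any two extensions of $\mu$ are conjugate under $\operatorname{Gal}(\Omega/F(V))\subseteq\Gamma$. Hence $\Delta$ is determined by $\mu$ up to conjugacy.

Now let $H_a$ be any Pauli subgroup of $PGL_a$, and let $H$ be its product with the two given Pauli subgroups. Choose coordinates on $V$ that are eigenvectors of $H$ and are compatible with the summands of $\mu$. Refining $\mu'$ by the coordinate lines gives an ordering of $\Z^s$, $s=\dim V$, and an embedding $F(V)\subset F((\Z^s))$. Both $\mu$ and $\mu'$ extend to this field. The group $H$ acts on it by rescaling the monomials, so it preserves both valuations. Its fixed field is $F((\Lambda))$ for a sublattice $\Lambda$ of finite index.

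Consider the finite-dimensional $F((\Lambda))$-algebra
\[
D=M_n\big(F((\Z^s))\big)^H,
\]
which contains $f$. In an element of $D$, the matrix coefficient of each monomial lies in an eigenspace of $H$, and so is zero or invertible. It follows that $D$ is a division algebra, and that the least exponent is a valuation on $D$ with values in $\Z^s$. Since $f$ has distinct eigenvalues, its characteristic polynomial is its minimal polynomial, and is thus irreducible over $F((\Lambda))$. Each root generates a field isomorphic to $F((\Lambda))[f]$, whose value group lies in $\Z^s$. By the description of finite extensions in Section \ref{pre}, all the roots lie in $F((\Z^s))$. We obtain an embedding $\Omega\subset F((\Z^s))$ over $F(V)$, and $H$ permutes the eigenvalues transitively, through $\Gamma$.

The image of $H$ in $\mathfrak S_a$ is transitive and abelian, so it has order $a$. The other two factors of $H$ have order prime to $p$. Hence this image is the image of $H_a$.

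Suppose that it is not contained in $\Delta$. Then there are $g\in H_a$ and a ratio $r_0$ which is a $\mu$-unit, such that $gr_0$ and $r_0$ have different residues. We have $g^a=1$ and
\[
a\,r_0=\sum_{\zeta^a=1}r_\zeta,\qquad r_\zeta=\sum_{j=0}^{a-1}\zeta^jg^jr_0,\qquad gr_\zeta=\zeta^{-1}r_\zeta .
\]
All the $r_\zeta$ are $\mu$-integral. Since $g$ moves the residue of $r_0$, some $r_\zeta$ with $\zeta\ne1$ is a $\mu$-unit. It belongs to $\cR_a$, and $g$ multiplies its leading monomial by $\zeta^{-1}$. So it satisfies (i) and (ii).

If the lemma were false, the image of every Pauli subgroup $H_a$ would therefore lie in a conjugate of $\Delta$. Then $\Delta$ would be transitive and abelian, hence of order $p^3$, and it would be a quotient of every Pauli subgroup. But $(\Z/p)^6$ and $(\Z/p^3)^2$ are both Pauli subgroups, and they have no common quotient of order $p^3$.
\end{proof}

\begin{lemma}\label{adm}
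There are a field $K_1$ with $F(V)^G\subseteq K_1\subseteq F(V)$, a valuation $v$ on the residue field $K$ of $(K_1,\nu)$, and $\nu$-units $\sigma\in\cF_{27}$ and $\pi\in\cF_8$, such that $(K,v,\bar\sigma,\bar\pi)$ is admissible.
\end{lemma}

\begin{proof}
Apply Lemma \ref{amitsur} with $a=8$ and $\mu=\nu$. We get $H_8$, $\mu'$ and $r\in\cR_8$. Put $K_1=F(V)^{H_8}$, and let $v$ be the valuation induced by $\mu'$ on $K$. The field $K$ and the residue field of $v$ are subfields of the residue fields of $\nu$ and $\mu'$ on $F(V)$. This gives (A1).

Let $\Lambda_1$ be the group of multidegrees with trivial $H_8$-character. Its index is a power of $2$, it contains $\mu'(K_1^\times)$, and it does not contain $\mu'(r)$. By Lemma \ref{newton}(i), there is $\pi\in\cF_8$ with $\mu'(\pi)=j\mu'(r)$ and $1\le j\le|\cR_8|\le N$. In particular $\nu(\pi)=0$. The $2$-part of $j$ divides $N$. So if $\mu'(\pi)$ were in $N\Lambda_1$, then an odd multiple of $\mu'(r)$ would be in $\Lambda_1$, and so would $\mu'(r)$. Replacing $\pi$ by its inverse if necessary, we obtain (A3).

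The eigenspaces of $H_8$ in $V$ are stable under $H_8$, $PGL_{27}$ and $PGL_b$. We may thus apply Lemma \ref{amitsur} again, with $a=27$ and with $\mu'$ in place of $\mu$. It gives an element of $\cR_{27}$ which is a unit for an extension of $\mu'$, but not for a refinement of that extension. Its residue therefore lies outside $F$. By Lemma \ref{newton}(ii), some $\sigma\in\cF_{27}$ is a $\mu'$-unit with residue outside $F$. This gives (A2).
\end{proof}

\begin{proposition}\label{no}
If $S_e$ is the image of a noncommutative polynomial, then $e\in\cH$.
\end{proposition}

\begin{proof}
We keep the notation above, and extend $\nu$ to $\Omega$. The matrix $f(0)$ is scalar and has trace zero, so $f(0)=0$. Hence all eigenvalues of $f$ have positive value. By Lemma \ref{stab}, so do all four summands in \eqref{lambda}. In particular $\nu(\delta)>0$. Moreover, the polynomial
\[
(\alpha_1-\alpha_2)(\beta_1-\beta_2)\Big(q(T)-\frac1b\sum_lq(\gamma_l)\Big)
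\]
has degree less than $b$ and takes integral values at the integral points $\gamma_1,\dots,\gamma_b$. By Cramer's rule, its coefficients become integral after multiplication by $\prod_{k<l}(\gamma_k-\gamma_l)$. Thus $\nu(\delta q_i)\ge0$, and so $\nu(\delta^2q_i)>0$, for every $i$.

Take $K,v,\sigma,\pi$ from Lemma \ref{adm}, and let $c=c^{\sigma,\pi}$. Choose a coordinate $c_i$ of least value and put $\tilde c=c/c_i$. The coordinates of $\tilde c$ are integral elements of $F(V)^G$, and one of them is $1$. By \eqref{z} and homogeneity,
\[
g_{e,j}(\sigma,\pi;\tilde c)=\delta^2z_j^{\sigma,\pi}\,\ell(\tilde c)^{d_j}.
\]
The right-hand side has positive value. So the residue of $\tilde c$ is a $K$-point of $E_e$ for the parameters $\bar\sigma,\bar\pi$. Proposition \ref{dioph}(ii) shows that $e\in\cH$.
\end{proof}

\section{undecidability}

\begin{theorem}\label{main}
Let $n=216b$, where $b\ge b_0$ is prime to $6$. There is an algorithm which, given $e\in\N$, produces equations over $\Q$ for an irreducible conjugation-invariant closed set $S_e\subseteq M_n$, such that $S_e$ is the image of a noncommutative polynomial if and only if $e$ belongs to the halting set. The problem of recognizing images among the closed sets defined over $\Q$ is equivalent to the halting problem.
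\end{theorem}

\begin{proof}
The first assertion is the combination of Propositions \ref{yes} and \ref{no}. For the opposite reduction, let $S$ be defined over $\Q$ and let $k\in\N$. The statement that $S$ is the image of a polynomial of degree at most $k$ in $k$ variables is a first-order sentence about $F$. It can be decided by quantifier elimination. Trying $k=1,2,\dots$ gives a procedure that halts exactly when $S$ is an image.
\end{proof}

\begin{corollary}\label{bound}
Let $n$ be as in Theorem \ref{main}. There is no computable function $k(S)$ of the defining equations such that every closed image $S\subseteq M_n$ defined over $\Q$ is the image of a polynomial of degree at most $k(S)$ in $k(S)$ variables.
\end{corollary}

\begin{proof}
With such a function, the procedure in the preceding proof could be stopped at $k(S)$. It would then decide the halting problem.
\end{proof}

\begin{remark}
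The second half of the proof of Proposition \ref{yes} works for every $e$ if the $q_i$ are allowed to be rational functions. So each $S_e$ is the closure of the image of an equivariant rational map, and the undecidable question is whether denominators can be avoided. For a set stable under scalar multiplication they can always be cleared. Our method therefore gives no information about homogeneous polynomials.
\end{remark}

\begin{question}
Is there an algorithm that recognizes the images of homogeneous polynomials? For prime $n$ it would in particular decide whether $M_n$ has a noncentral polynomial with central $n$-th power. This is tied to the cyclicity problem for division algebras of degree $n$ (see \cite[Section 3]{Sp}).
\end{question}

\begin{thebibliography}{99}

\bibitem{Am} S. A. Amitsur, On central division algebras, {\em Israel J. Math.} {\bf 12} (1972), 408--420.

\bibitem{Ar} I. Arzhantsev, Affine cones as images of affine spaces, arXiv:2407.18580.

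\bibitem{Ch} C.-L. Chuang, On ranges of polynomials in finite matrix rings, {\em Proc. Amer. Math. Soc.} {\bf 110} (1990), 293--302.

\bibitem{De} J. Denef, The Diophantine problem for polynomial rings and fields of rational functions, {\em Trans. Amer. Math. Soc.} {\bf 242} (1978), 391--399.

\bibitem{Ei} K. Eisentr\"ager, Hilbert's tenth problem for function fields of varieties over $\mathbb C$, {\em Int. Math. Res. Not.} 2004, no. 59, 3191--3205.

\bibitem{KMR} A. Kanel-Belov, S. Malev, L. Rowen, The images of non-commutative polynomials evaluated on $2\times2$ matrices, {\em Proc. Amer. Math. Soc.} {\bf 140} (2012), 465--478.

\bibitem{KMRY} A. Kanel-Belov, S. Malev, L. Rowen, R. Yavich, Evaluations of noncommutative polynomials on algebras: methods and problems, and the L'vov--Kaplansky conjecture, {\em SIGMA} {\bf 16} (2020), 071.

\bibitem{KR} K. H. Kim, F. W. Roush, Diophantine undecidability of $\mathbb C(t_1,t_2)$, {\em J. Algebra} {\bf 150} (1992), 35--44.

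\bibitem{Ku} Y. Kusakabe, Surjective morphisms onto subelliptic varieties, arXiv:2212.06412.

\bibitem{Ma} Yu. V. Matiyasevich, {\em Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{Pr} C. Procesi, The invariant theory of $n\times n$ matrices, {\em Adv. Math.} {\bf 19} (1976), 306--381.

\bibitem{Row} L. H. Rowen, {\em Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem{Sp} \v S. \v Spenko, On the image of a noncommutative polynomial, {\em J. Algebra} {\bf 377} (2013), 298--311; arXiv:1212.4600.

\bibitem{Vi} D. Vitas, Asymptotic L'vov--Kaplansky conjecture, arXiv:2612.07291.

\end{thebibliography}

\end{document}
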